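\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}

\title{Integral cohomology of quotients with arbitrary fixed locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group of prime order acting on a compact complex manifold $X$. We compute, in each degree, the kernel of $H^*(X/G,\Z)\to H^*(X,\Z)$ and the dimension of its image modulo norms. No assumption is made on the fixed locus, on torsion, or on the spectral sequence of equivariant cohomology. For isolated fixed points, we show that Menet's conjecture on the odd torsion is false as stated and becomes true once the degrees are reversed. We also treat groups of composite order. As an application, we determine the integral cohomology ring and the Beauville--Bogomolov form of the quotient of the Hilbert scheme of any number of points on a K3 surface by any natural symplectic automorphism of prime order.
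\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a connected compact complex manifold of dimension $n\geq1$, let $G$ be a non-trivial finite group of automorphisms of $X$, and let $\pi:X\to M:=X/G$ be the quotient map. Cohomology has integer coefficients unless others are indicated. The transfer $\pi_*$ satisfies $\pi_*\pi^*=|G|$ and $\pi^*\pi_*=\sigma$, where $\sigma:=\sum_{g\in G}g^*$. Hence the groups
\[
K^k:=\Ker\big(\pi^*:H^k(M)\to H^k(X)\big),\qquad A^k:=\pi^*H^k(M)/\sigma H^k(X)
\]
are killed by $|G|$. The problem is to compute them.

When $G$ has prime order $p$, we set
\[
\kappa_k:=\dim K^k,\quad \alpha_k:=\dim A^k,\quad \ell_+^q:=\dim\hH^0(G,H^q(X)),\quad \ell_-^q:=\dim\hH^1(G,H^q(X)),
\]
where $\hH$ is Tate cohomology and dimensions are taken over $\F$. Suppose that $H^*(X)$ has no $p$-torsion. Then $K^k$ is the $p$-torsion of $H^k(M)$, so that $H^k(M)\simeq H^k(X)^G\oplus(\Z/p\Z)^{\kappa_k}$. Moreover $\alpha_k$ is Menet's coefficient of surjectivity, and the $\ell_\pm^q$ are the Boissi\`ere--Nieper-Wisskirchen--Sarti invariants (see \cite{BNS} and \cite[Lemma 2.13]{M22}).

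The main theorem of Menet \cite[Theorem 1.1]{M22} has four hypotheses: $G$ has prime order $p$; it has a finite number $\eta$ of fixed points; $H^*(X)$ has no $p$-torsion; and the spectral sequence of equivariant cohomology degenerates at the second page. It states that $\alpha_k=\kappa_{2k}=0$ for $k\geq1$ and that
\[
\kappa_{2k+1}+\kappa_{2n-2k+1}=\eta-\ell_+^{2k}\qquad(1\leq k\leq n-1).
\]
The individual terms are left open, and \cite[Conjecture 4.15]{M22} proposes
\begin{equation}\label{conj}
\kappa_{2k+1}\overset{?}{=}\sum_{j=0}^{k-1}\big(\ell_+^{2j}+\ell_-^{2j+1}\big).
\end{equation}
For a fixed locus of positive dimension, the vanishing of $\alpha_k$ was known in a range of middle degrees, when the fixed locus has dimension at most $n/2$ and the action on its normal spaces is scalar (\cite{M18} and \cite[Theorems 2.37 and 2.38]{M22}). Complete computations exist for linear actions on tori, by Spanier \cite{Sp} for $-\mathrm{id}$ and by Adem--Duman--G\'omez \cite{ADG} for all actions of prime order. In this paper we relax each of the four hypotheses.

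\subsection{The main results}
They are expressed through the Tate spectral sequence
\begin{equation}\label{tate}
E^{i,q}:=\hH^i(G,H^q(X))\ \Longrightarrow\ \hH_G^{i+q}(X).
\end{equation}

\subsubsection*{Groups of prime order}
Let $|G|=p$ and let $F$ be the fixed locus. We denote by $b_+^q$ (resp.\ $b_-^q$) the total rank of the differentials of \eqref{tate} which arrive at $(0,q)$ (resp.\ at $(1,q)$). These numbers all vanish exactly when the spectral sequence of equivariant cohomology degenerates at the second page (Lemma \ref{degen}). We denote by $r_k$ the dimension of the image of $H^k(M,\Z)\to H^k(F,\F)$.

\begin{thm}\label{A}
Let $G$ have prime order $p$. For all $k\geq0$:
\begin{itemize}
\item[(i)] $\alpha_k=r_k+b_+^k$;
\item[(ii)] $\displaystyle \kappa_{k+1}=r_k+\sum_{j\geq1}\dim H^{k-2j}(F,\F)-\sum_{j\geq0}\big(\ell_+^{k-2j}+\ell_-^{k-2j-1}\big)+\sum_{q\leq k}\big(b_+^q+b_-^q\big)$;
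\item[(iii)] if $d=\dim_{\mathbb C}F$, then $r_k=0$ for $k>2d$, and $r_{2d}=0$ if $F$ has only one component of dimension $d$.
\end{itemize}
\end{thm}

The terms $r_k$ and $b_\pm^q$ cannot be eliminated. In Section \ref{examples} we show that, already for projective manifolds, neither is determined by the Boissi\`ere--Nieper-Wisskirchen--Sarti invariants and the fixed locus.

\subsubsection*{Isolated fixed points}
We write $T_G$ for the coinvariants of a $G$-module $T$.

\begin{thm}\label{B}
Let $G$ have prime order $p$ and a finite, non-zero number of fixed points. The spectral sequence of equivariant cohomology with coefficients in $\Z$ degenerates at the second page if and only if $\ell_+^{2j+1}=\ell_-^{2j}=0$ for all $j$. In that case $H^1(M)\simeq H^1(X)^G$, and for all $k\geq1$:
\begin{itemize}
\item[(i)] $\pi_*:H^{2k}(X)_G\to H^{2k}(M)$ is an isomorphism;
\item[(ii)] $\pi_*$ is injective on $H^{2k+1}(X)_G$, and its image has a complement in $H^{2k+1}(M)$ which lies in $K^{2k+1}$ and has dimension $\sum_{j>k}(\ell_+^{2j}+\ell_-^{2j+1})$;
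\item[(iii)] the cup product is determined by $\pi_*x\cdot\pi_*y=\pi_*(x\cdot\sigma y)$ and $K^*\cdot H^{>0}(M)=0$;
\item[(iv)] if $H^*(X)$ has no $p$-torsion, then
\[
\kappa_{2k+1}=\sum_{j=0}^{n-k-1}\big(\ell_+^{2j}+\ell_-^{2j+1}\big).
\]
\end{itemize}
Conversely, if $H^*(X)$ has no $p$-torsion and $\alpha_{2k}=\kappa_{2k}=0$ for all $k\geq1$, then the spectral sequence degenerates at the second page.
\end{thm}

Thus the right-hand side of \eqref{conj} computes $\kappa_{2n-2k+1}$, and \eqref{conj} itself fails for a quotient of $\Pj^3$ (Example \ref{P3}). The converse shows that the degeneration hypothesis of \cite[Theorem 1.1]{M22} is necessary for its conclusion. The criterion for degeneration was proved in \cite[Theorem 4.9]{M22} for $p$-torsion-free cohomology, under an additional hypothesis on $H^1(X)$. That hypothesis is superfluous, as conjectured in \cite[Remark 4.10]{M22}.

\subsubsection*{Arbitrary finite groups}
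Let $\Sigma$ be the set of points with non-trivial stabilizer. If $\Sigma$ is finite, or if $G$ fixes $\Sigma$ pointwise, Theorem \ref{general} extends Theorem \ref{A}\,(i),(ii) to any finite group, with no assumption of degeneration. For arbitrary actions we prove the following.

\begin{thm}\label{C}
Let $G$ be any finite group and let $e\geq0$ be a bound for the real dimension of $\Sigma$. Assume that \eqref{tate} degenerates. Then $A^k=0$ for $k>e$. For $k\geq e+2$ there is an exact sequence
\[
0\to H^k(X)_G\xrightarrow{\ \pi_*\ }H^k(M)\to Q^k\to0,
\]
where $Q^k$ has a filtration with quotients $E^{k-1-q,q}=H_{q-k}(G,H^q(X))$, $q>k$.

If $\Sigma$ is finite, then \eqref{tate} degenerates if and only if $E^{i,q}=0$ whenever $i+q$ is odd. In that case $Q^k=0$ for all even $k\geq2$.
\end{thm}

\subsubsection*{Hilbert schemes of points on a K3 surface}
Let $S$ be a K3 surface with a symplectic automorphism group $G$ of prime order $p$. By Nikulin \cite{Ni}, $p\in\{2,3,5,7\}$ and $G$ has $\eta=24/(p+1)$ fixed points on $S$. Its fixed points on $S^{[m]}$ are isolated only for $m<p$. We set
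\begin{align*}
\mathcal L&:=\prod_{i\geq1}\frac1{(1-u^{i-1}z^i)(1-u^iz^i)^{\eta-2}(1-u^{pi}z^{pi})^{\eta}(1-u^{i+1}z^i)},\\
\mathcal F&:=\prod_{i\geq1}\frac{(1-z^{pi})^{p\eta}}{(1-z^i)^\eta(1-u^{i-1}z^{pi})(1-u^iz^{pi})^{22}(1-u^{i+1}z^{pi})}.
\end{align*}

\begin{thm}\label{D}
Let $m\geq1$ and let $(X,G)$ be deformation equivalent to $(S^{[m]},G)$. Then $H^1(M)=0$, and for all $k\geq1$:
\begin{itemize}
\item[(i)] $\pi^*$ is an isomorphism from $H^{2k}(M)$ onto $\sigma H^{2k}(X)$;
\item[(ii)] $H^{2k+1}(M)$ is an $\F$-vector space, whose dimension is the coefficient of $u^kz^m$ in $(u\mathcal F-\mathcal L)/(1-u)$;
\item[(iii)] $H^{2k+1}(M)\cdot H^{>0}(M)=0$.
\end{itemize}
\end{thm}

\begin{cor}\label{BB}
For all $m\geq2$, the Beauville--Bogomolov lattice of $M$ is $\Lambda_p\oplus(-2p(m-1))$ and its Fujiki constant is $\frac{p^{m-1}(2m)!}{m!\,2^m}$, where
\begin{gather*}
\Lambda_2=U(2)^3\oplus E_8(-1),\qquad \Lambda_3=U(3)\oplus U^2\oplus A_2(-1)^2,\\
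\Lambda_5=U(5)\oplus U^2,\qquad \Lambda_7=U\oplus\begin{pmatrix}4&-3\\-3&4\end{pmatrix}.
\end{gather*}
\end{cor}

For $p=5,7$ and $m<p$, the corollary is \cite[Theorems 1.2 and 1.3]{M22}; for earlier results on fourfolds see \cite{M15,M18}.

Two cases are not settled here. For a general action of a group of composite order, we do not compute $H^k(M)$ in degrees $k\leq e+1$. Theorem \ref{D} does not cover symplectic automorphisms which do not deform to natural ones.

\subsection{Organization of the paper}
Section \ref{invariants} studies the spectral sequence \eqref{tate}. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{quotients}, and Theorem \ref{D} and its corollary in Section \ref{hilbert}. Section \ref{examples} contains the examples.

\subsection{Notation and conventions}\label{notation}
A \emph{$G$-space} is a difference $Y=Y_1\smallsetminus Y_2$, where $(Y_1,Y_2)$ is a pair of finite $G$-CW complexes. By equivariant triangulation, this includes compact complex manifolds and quasi-projective varieties. \emph{The cohomology of a $G$-space is always taken with compact supports.} It is computed by the cellular cochain complex $C=C(Y)$ of the pair. The subcomplex $C^G$ computes $H^*(Y/G)$, and $\pi^*$, $\pi_*$ are induced by $C^G\subset C$ and $\sigma:C\to C^G$. All the invariants defined above make sense for $Y$.

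For a bounded complex $D$ of $\Z[G]$-modules we have the exact triangle
\begin{equation}\label{norm}
D_{hG}\longrightarrow D^{hG}\longrightarrow D^{tG},
\end{equation}
whose terms have cohomology $H_{-j}(G,D)$, $H^j(G,D)$ and $\hH^j(G,D)$ in degree $j$. If the cohomology of $D$ lies in degrees $[a,b]$, that of $D_{hG}$ lies in degrees $\leq b$ and that of $D^{hG}$ in degrees $\geq a$. Hence
\begin{equation}\label{range}
H^j(G,D)\to\hH^j(G,D)\ \text{ is surjective for $j=b$ and bijective for $j>b$.}
\end{equation}
If $D$ consists of free modules, then $D_{hG}\simeq D^G\simeq D^{hG}$ and $D^{tG}\simeq0$. We put $H_G^j(Y)=H^j(G,C)$ and $\hH_G^j(Y)=\hH^j(G,C)$. The kernel of $C(Y)\to C(\Sigma)$ consists of free modules, so $\hH^*_G(Y)=\hH^*_G(\Sigma)$.

\subsection{Main idea of the proofs}
The method of \cite{M22} applies Poincar\'e duality to a toric resolution of $M$, which couples complementary degrees. We use no resolution. We compare $H^*(M)$ with $H^*_G(X)$, and we compute the comparison map through the Tate cohomology of the truncations of $C$. The tools are classical. Tate cohomology of spaces and its localization on $\Sigma$ are due to Swan \cite{Sw} (see \cite[Chapter VII]{Bro}). The comparison of $X/G$ with the Borel construction relative to the fixed locus is in \cite[Chapter VII]{Bre}, and it is the method of \cite{ADG}. For Poincar\'e duality in these spectral sequences, see \cite{Si}.

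For Hilbert schemes, the difficulty is to prove $r_k=0$ in degrees up to the dimension of $F$. We cut $S^{[m]}$ into strata which, apart from one punctual Hilbert scheme, have no cohomology below the dimension of their own fixed locus.

\section{Invariants of a $G$-space}\label{invariants}

\subsection{The Tate spectral sequence}
Let $G$ be a finite group and $Y$ a $G$-space. Let $C_{\leq q}$ be the canonical truncation of $C$, and let $C_{>q}=C/C_{\leq q}$. We set $P_q^j:=\hH^j(G,C_{\leq q})$, and we denote by $N_q^j$ and $I_q^j$ the kernel and the image of $P_q^j\to\hH_G^j(Y)$. These groups are finite and vanish for $q<0$. The long exact sequences
\begin{equation}\label{couple}
\cdots\to P_{q-1}^j\to P_q^j\to E^{j-q,q}\xrightarrow{\ \partial\ }P_{q-1}^{j+1}\to\cdots
\end{equation}
form the exact couple of \eqref{tate}. Its groups of permanent cycles $Z^{j-q,q}$ and of boundaries $B^{j-q,q}$ are the images of $P_q^j$ and of $N_q^j$ in $E^{j-q,q}$. If $G$ is cyclic, all these groups are $2$-periodic in $j$. For $|G|=p$ we have $b_+^q=\dim B^{0,q}$ and $b_-^q=\dim B^{1,q}$.

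\begin{lem}\label{count}
We have $I_q^j/I_{q-1}^j\simeq Z^{j-q,q}/B^{j-q,q}$, and an exact sequence
\[
0\to E^{j-1-q,q}/Z^{j-1-q,q}\to N_{q-1}^j\to N_q^j\to B^{j-q,q}\to0.
\]
\end{lem}

\begin{proof}
Both quotients in the first statement equal $P_q^j/(N_q^j+\Image P_{q-1}^j)$. The sequence follows from \eqref{couple}, because $N_{q-1}^j$ is the preimage of $N_q^j$ in $P_{q-1}^j$.
\end{proof}

\subsection{Degeneration}
By Lemma \ref{count}, the three conditions ``all $B^{i,q}$ vanish'', ``all $N^j_q$ vanish'' and ``all $\partial$ vanish'' are equivalent. When they hold, we say that $Y$ is \emph{degenerate}.

\begin{lem}\label{degen}
\leavevmode
\begin{itemize}
\item[(i)] If $E^{i,q}=0$ whenever $i+q$ is odd, then $Y$ is degenerate. The converse holds if $\hH_G^j(Y)=0$ for all odd $j$.
\item[(ii)] If $G$ is cyclic, $Y$ is degenerate if and only if the spectral sequence of equivariant cohomology with coefficients in $\Z$ degenerates at the second page.
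\item[(iii)] If $|G|=p$ and $H^*(Y)$ has no $p$-torsion, (ii) also holds with coefficients in $\F$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By induction on $q$, we get $P_q^j=0$ for odd $j$. So either the source or the target of each $\partial$ is zero. Conversely, if $Y$ is degenerate, $E^{i,q}$ is a subquotient of $\hH_G^{i+q}(Y)$.

(ii) That spectral sequence degenerates if and only if the connecting maps
\[
H^i(G,H^q(Y))\to H^{i+q+1}(G,C_{\leq q-1}),\qquad i\geq0,
\]
vanish. By \eqref{range}, the source surjects onto $E^{i,q}$ and the target is $P^{i+q+1}_{q-1}$. So the condition is that $\partial=0$ on $E^{i,q}$ for $i\geq0$, and we conclude by periodicity.

(iii) The argument of (ii) applies to $C\otimes\F$. A Tate spectral sequence degenerates if and only if its second page and its abutment have the same dimension over one period. Since $p$ kills Tate cohomology, reduction modulo $p$ doubles both dimensions.
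\end{proof}

\subsection{Poincar\'e duality}
\begin{lem}\label{duality}
Let $|G|=p$, and let $X$ be a compact complex manifold of dimension $n$ such that $H^*(X)$ has no $p$-torsion. Then $\ell_\pm^q=\ell_\pm^{2n-q}$ and $\dim N_q^j=\dim N^{j+1}_{2n-1-q}$.
\end{lem}

\begin{proof}
We localize at $p$. Let $D$ be a bounded complex of $\Z_{(p)}[G]$-lattices, with dual $D^\vee$. Then $\hH^j(G,D^\vee)$ is naturally dual to $\hH^{-j}(G,D)$; this is the universal coefficient theorem for the periodic complex computing Tate cohomology. Taking $D=H^q(X)$ gives the first equality.

Poincar\'e duality gives $C\simeq C^\vee[-2n]$ in the derived category of $\Z_{(p)}[G]$-modules. As the cohomology is free, this identifies $C_{\leq2n-1-q}\to C$ with the shifted dual of $C\to C_{>q}$. Therefore $N^{j+1}_{2n-1-q}$ is dual to the cokernel of
\[
\hH^{2n-j-1}(G,C)\to\hH^{2n-j-1}(G,C_{>q}).
\]
This cokernel is $N_q^{2n-j}\simeq N_q^j$.
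\end{proof}

\section{Integral cohomology of quotients}\label{quotients}

\subsection{Comparison with equivariant cohomology}
In this subsection and the next, $G$ is a finite group and $Y$ is a $G$-space which satisfies the following condition.
\begin{itemize}
\item[$(*)$] If $g\in G$ maps a connected component of $\Sigma$ to itself, then it fixes it pointwise.
\end{itemize}
The condition holds if $\Sigma$ is finite. It also holds if $G$ fixes $\Sigma$ pointwise, in particular if $G$ has prime order. We set
\[
\Phi^k:=\Ker\big(H^k_G(\Sigma)\to H^k(\Sigma)\big),\qquad L^k:=\Ker\big(H^k_G(Y)\to H^k(Y)\big),
\]
and we denote by $R^k$ the image of $H^k(Y/G)$ in $\hH_G^k(Y)$.

\begin{lem}\label{compare}
There is a long exact sequence
\[
\cdots\to H^k(Y/G)\xrightarrow{\ \iota\ }H_G^k(Y)\xrightarrow{\ \rho_k\ }\Phi^k\to H^{k+1}(Y/G)\to\cdots.
\]
The map $\rho_k$ factors through $\hH_G^k(Y)$, and $L^k\cap\Ker\rho_k$ is the kernel of $L^k\to\hH_G^k(Y)$.

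If $|G|=p$, then $\Phi^k\simeq\bigoplus_{j\geq1}H^{k-2j}(F,\F)$, $\hH^k_G(Y)\simeq\bigoplus_{j\in\Z}H^{k-2j}(F,\F)$ and $\dim R^k=r_k$.
\end{lem}

\begin{proof}
By $(*)$, the complex $C(\Sigma)$ is a sum of complexes induced from $C(F_s)$. Here the $F_s$ represent the orbits of components of $\Sigma$, and the stabilizer $G_s$ of $F_s$ acts trivially on $C(F_s)$. So
\[
C(\Sigma)^{hG}\simeq\bigoplus_sC(F_s)\otimes\Z^{hG_s},\qquad C(\Sigma)^{tG}\simeq\bigoplus_sC(F_s)\otimes\Z^{tG_s}.
\]
Write $\Z^{hG_s}\simeq\Z\oplus D_s$, where $D_s$ is the fibre of the restriction $\Z^{hG_s}\to\Z$. The composite $\Z^{hG_s}\to\Z^{tG_s}\to\tau_{\geq1}\Z^{tG_s}$ is zero on $\Z$ and is a quasi-isomorphism on $D_s$. Hence $H_G^k(\Sigma)=H^k(\Sigma/G)\oplus\Phi^k$, and the projection onto $\Phi^k$ factors through $\hH^k_G(\Sigma)$.

Define $\rho_k$ as the restriction to $\Sigma$ followed by this projection. The kernel of $C(Y)\to C(\Sigma)$ consists of free modules, so the cone of $C^G\to C^{hG}$ is the same for $Y$ and for $\Sigma$. This gives the exact sequence. If $x\in L^k$, then $x|_\Sigma$ lies in $\Phi^k$ and equals $\rho_k(x)$. So $\rho_k(x)=0$ implies that $x$ vanishes in $\hH_G^k(\Sigma)=\hH^k_G(Y)$. The converse follows from the factorization.

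If $|G|=p$, then $\Z^{tG}\simeq\bigoplus_{j\in\Z}\F[-2j]$, and $\Z\to\Z^{tG}$ is the reduction onto the summand $j=0$. The last assertions follow.
\end{proof}

\subsection{The general formula}
\begin{thm}\label{general}
Let $G$ be a finite group and let $Y$ be a $G$-space satisfying $(*)$. For all $k\geq0$, there is an exact sequence $0\to B^{0,k}\to A^k\to R^k\to0$, and
\[
|K^{k+1}|=|R^k|\cdot|\Phi^k|\cdot\prod_{q\leq k}\frac{|B^{k-q,q}|\cdot|B^{k+1-q,q}|}{|E^{k-q,q}|}.
\]
\end{thm}

\begin{proof}
We have $H_G^k(Y)=H^k(G,C_{\leq k})$ and $L^k=H^k(G,C_{\leq k-1})$. By \eqref{range}, $H^k_G(Y)$ surjects onto $P_k^k$, and $L^k=P^k_{k-1}$. In particular the image of $H_G^k(Y)$ in $E^{0,k}=H^k(Y)^G/\sigma H^k(Y)$ is $Z^{0,k}$. The image of $H^k(Y/G)$ in $E^{0,k}$ is $A^k$ by definition. By Lemma \ref{compare},
\begin{equation}\label{Lk}
L^k\cap\Ker\rho_k=N^k_{k-1},\qquad\rho_k(L^k)\simeq I^k_{k-1}.
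\end{equation}

The surjection $H^k(Y/G)\to R^k$ kills $\pi_*H^k(Y)$, because these classes come from $C_{hG}$. It kills $K^k$, because $\iota(K^k)\subset L^k\cap\Ker\rho_k$. So it induces a surjection $A^k\to R^k$. The kernel is the image in $E^{0,k}$ of those elements of $N_k^k$ which come from $H^k(Y/G)$. Every element of $N_k^k$ does so: it lifts to $H^k_G(Y)$, and the lift is killed by $\rho_k$, which factors through $\hH^k_G(Y)$. Hence the kernel is $B^{0,k}$.

Next, $K^{k+1}=\iota^{-1}(L^{k+1})$. So Lemma \ref{compare} and \eqref{Lk} give an exact sequence
\begin{equation}\label{Kseq}
0\to\Coker\rho_k\to K^{k+1}\to N_k^{k+1}\to0.
\end{equation}
The image of $H^k_G(Y)$ in $H^k(Y)$ contains $\pi^*H^k(Y/G)$, which contains $\sigma H^k(Y)$. Therefore
\[
\Image\rho_k/\rho_k(L^k)\simeq H^k_G(Y)/(L^k+\Image\iota)\simeq Z^{0,k}/A^k.
\]
Using \eqref{Lk}, the equality $|A^k|=|B^{0,k}||R^k|$ and Lemma \ref{count}, we obtain $|\Image\rho_k|=|I^k_k|/|R^k|$. Thus
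\[
|K^{k+1}|=|R^k|\cdot|\Phi^k|\cdot|N^{k+1}_k|\,/\,|I^k_k|.
\]
Finally, Lemma \ref{count} gives
\[
|N_k^{k+1}|=\prod_{q\leq k}\frac{|B^{k+1-q,q}|\cdot|Z^{k-q,q}|}{|E^{k-q,q}|},\qquad|I_k^k|=\prod_{q\leq k}\frac{|Z^{k-q,q}|}{|B^{k-q,q}|}.\qedhere
\]
\end{proof}

\subsection{Groups of prime order}\label{prime}
We prove Theorem \ref{A}\,(i),(ii) for every $G$-space $Y$. We prove (iii) for every $G$-space which is a connected complex manifold, possibly non-compact, with a non-trivial holomorphic action.

\begin{proof}[Proof of Theorem \ref{A}]
Statements (i) and (ii) are Theorem \ref{general}, combined with the last part of Lemma \ref{compare} and with periodicity. Clearly $r_k=0$ for $k>2d$.

Suppose that $\Delta$ is the only component of $F$ of dimension $d$, and let $c\geq1$ be its codimension. The oriented manifold $V=(Y\smallsetminus F)/G$ has a classifying map to $BG$. Let $v$ be the pull-back of a generator of $H^{2c-1}(BG,\F)$ to the ordinary cohomology of $V$. Its Poincar\'e dual is a Borel--Moore class in $H^{BM}_{2d+1}(V,\F)$, whose boundary lies in $H^{BM}_{2d}(F,\F)=\F[\Delta]$.

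Near a point of $\Delta$, the space $Y/G$ is the product of $\mathbb C^d$ with the cone over a lens space $S^{2c-1}/G$. So the coefficient of $[\Delta]$ in the boundary is, up to sign, the value of $v$ on this lens space. This value is non-zero, because $H^{2c-1}(BG,\F)\to H^{2c-1}(S^{2c-1}/G,\F)$ is an isomorphism. Hence $[\Delta]$ vanishes in $H^{BM}_{2d}(Y/G,\F)$. Dually, $H^{2d}(Y/G,\F)\to H^{2d}(F,\F)$ is zero.
\end{proof}

\subsection{Arbitrary finite groups}
\begin{proof}[Proof of Theorem \ref{C}]
Let $k>e$ and $x\in H^k(M)$. Then $x$ restricts to zero on $\Sigma/G$, so it vanishes in $\hH^k_G(X)$. Its class in $P_k^k$ therefore lies in $N_k^k=0$. Hence $\pi^*x$ is zero in $E^{0,k}$, which proves $A^k=0$.

The norm induces a map $C_{hG}\to C^G$. Its cone is the same for $X$ and for $\Sigma$, so it has no cohomology in degrees $>e$. Thus $H^k(C_{hG})\simeq H^k(M)$ for $k\geq e+2$.

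Now consider the triangle $(C_{\leq k})_{hG}\to C_{hG}\to(C_{>k})_{hG}$. Its first term has cohomology $H^k(X)_G$ in degree $k$ and none above. By \eqref{norm}, its third term has cohomology $\hH^{j-1}(G,C_{>k})$ in each degree $j\leq k$. We obtain an exact sequence
\[
\hH^{k-2}(G,C_{>k})\to H^k(X)_G\xrightarrow{\ \pi_*\ }H^k(M)\to\hH^{k-1}(G,C_{>k})\to0.
\]
By naturality of \eqref{norm}, the first map factors through the connecting map $\hH^{k-2}(G,C_{>k})\to P_k^{k-1}$, whose image is $N_k^{k-1}=0$. Since $N^k_k=0$, the last group is $Q^k:=\hH_G^{k-1}(X)/I^{k-1}_k$. Lemma \ref{count} gives its filtration.

Suppose that $\Sigma$ is finite. Each stabilizer $G_x$ acts freely on a small sphere around $x$, so its Sylow subgroups are cyclic or generalized quaternion \cite[Section VI.9]{Bro}. Hence $\hH^j(G_x,\Z)=0$ for odd $j$, and so $\hH_G^j(X)=\hH_G^j(\Sigma)=0$ for odd $j$. The last assertions follow from Lemma \ref{degen}\,(i).
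\end{proof}

\subsection{Isolated fixed points}
\begin{proof}[Proof of Theorem \ref{B}]
The criterion for degeneration and statement (i) follow from Lemma \ref{degen}\,(ii) and Theorem \ref{C} with $e=0$. The same theorem gives $A^j=0$, that is,
\begin{equation}\label{span}
H^j(M)=\pi_*H^j(X)+K^j\qquad(j\geq1).
\end{equation}
As $H^1(M)$ is torsion-free and $E^{0,1}=0$, we get $H^1(M)\simeq\sigma H^1(X)=H^1(X)^G$.

For (ii), take a complement of $K^{2k+1}\cap\Image\pi_*$ in the vector space $K^{2k+1}$. By \eqref{span} it is a complement of $\Image\pi_*$. It is isomorphic to $Q^{2k+1}$, which has the stated dimension.

For (iii), note that $\sigma$ is injective on $H^{2k}(X)_G$, since $E^{-1,2k}=0$. So $K^{2k}=0$ by (i), and therefore $K^*\cdot K^*=0$. The projection formula $\pi_*x\cdot w=\pi_*(x\cdot\pi^*w)$ gives $\pi_*x\cdot K^*=0$ and the formula for $\pi_*x\cdot\pi_*y$. We conclude by \eqref{span}.

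For (iv), the $p$-torsion of $H^{2k+1}(X)_G$ is $E^{-1,2k+1}$. So (ii) gives
\[
\kappa_{2k+1}=\sum_{j>k}\ell_+^{2j}+\sum_{j\geq k}\ell_-^{2j+1},
\]
and we apply $\ell_\pm^q=\ell_\pm^{2n-q}$.

For the converse, \eqref{Kseq} and $\kappa_{2k}=0$ give $N^0_q=0$ for odd $q$. For even $q$ we have $b_+^q=0$ by Theorem \ref{A}\,(i); for $q=0$ this is because $\alpha_0=r_0=1$. So Lemma \ref{count} gives $N_q^0=0$ for even $q$ as well. By Lemma \ref{duality} all the $N_q^1$ vanish too, and $X$ is degenerate.
\end{proof}

\section{Quotients of Hilbert schemes of points on a K3 surface}\label{hilbert}

In this section $G=\langle g\rangle$ and $S$ are as in Theorem \ref{D}. All our invariants are constant under deformation of $(X,G)$. Since $H^2(S)^G$ has three positive directions, $(S,G)$ deforms to a pair with $S$ projective. So we assume that $X=S^{[m]}$ with $S$ projective.

\subsection{The $\Z[G]$-module structure}
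We call a $G$-space \emph{even} if its cohomology is concentrated in even degrees and has a $\Z$-basis permuted by $G$.

\begin{lem}\label{even}
An even $G$-space $Y$ is degenerate and satisfies $K^{2k}=0$ and $\alpha_{2k}=r_{2k}$. In particular $\pi_*$ is surjective in degree $2k$ if $r_{2k}=0$ or $H^{2k}(Y)=0$.
\end{lem}

\begin{proof}
We have $E^{i,q}=0$ for $i+q$ odd. So $Y$ is degenerate and $\hH_G^j(Y)=0$ for odd $j$. By Lemma \ref{compare}, $H^*(F,\F)$ is concentrated in even degrees. Hence all the terms of Theorem \ref{A}\,(ii) vanish for odd $k$. The rest follows from Theorem \ref{A}\,(i).
\end{proof}

We first recall the structure of $H^2(S)$ (compare \cite{BNS} and \cite[Section 5.1]{M22}). For the surface $S$, the restriction to a fixed point splits $C_{\leq1}\to C$, so $N_0^j=N^j_1=0$. By Lemma \ref{duality}, $S$ is degenerate. Hence $\ell_-^2=0$ and $\ell_+^2=\eta-2$. For $p\leq7$ the ring of $p$-th cyclotomic integers is principal, so \cite[Theorem 74.3]{CR} gives
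\[
H^2(S)\simeq\Z^{\eta-2}\oplus\Z[G]^{\eta}.
\]
Let $e_1,\dots,e_{22}$ be a basis of $H^2(S)$ permuted by $G$.

The group $H^*(S^{[m]})$ is torsion-free \cite{Ma}. By \cite[Theorem 1.1 and Remark 5.6]{QW} and \cite{LQ}, it has the integral basis
\begin{equation}\label{basis}
\frac1{\mathfrak z_\lambda}\,\fa_{-\lambda}(1)\,\fa_{-\mu}(\pt)\,\mathfrak m_{\nu^1,e_1}\cdots\mathfrak m_{\nu^{22},e_{22}}\vac,\qquad|\lambda|+|\mu|+\sum_i|\nu^i|=m,
\end{equation}
indexed by partitions $\lambda,\mu,\nu^1,\dots,\nu^{22}$. Here the $\fa_{-i}$ are Nakajima's creation operators, which commute with each other, $\fa_{-\lambda}=\prod_i\fa_{-\lambda_i}$, and $\mathfrak z_\lambda$ is an integer. The operator $\mathfrak m_{\nu,e}$ is the polynomial in the $\fa_{-i}(e)$ which expresses the monomial symmetric function $m_\nu$ in power sums. The class \eqref{basis} has degree $2(m-l(\lambda)+l(\mu))$, where $l$ is the number of parts.

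The operators are natural for automorphisms of $S$ \cite[Lemma 5.9]{M22}, so $G$ permutes the basis \eqref{basis}. Hence $S^{[m]}$ is even. The number $\ell_+^{2k}$ counts the fixed basis elements of degree $2k$, namely those for which $\nu^i$ is constant on each orbit of the $e_i$. Thus
\begin{equation}\label{Lseries}
\sum_{k,m}\ell_+^{2k}(S^{[m]})\,u^kz^m=\mathcal L.
\end{equation}

We use the following description of the fixed locus, due to Bryan--Gyenge \cite[Theorems 1.2, 1.6 and 1.11]{BG}; see also \cite{KMO}. Define integers $c_i$ by
\[
\sum_{i\geq0}c_iz^i=\prod_{i\geq1}\frac{(1-z^{pi})^{p\eta}}{(1-z^i)^{\eta}}.
\]
Then $(S^{[m]})^G$ is the disjoint union, over $0\leq j\leq m/p$, of $c_{m-pj}$ deformations of the Hilbert scheme of $j$ points on a K3 surface. In particular:
\begin{equation}\label{dimfix}
\begin{gathered}
\dim_{\mathbb C}(S^{[m]})^G\leq2m/p,\\
\text{and at most one component has dimension $2m/p$.}
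\end{gathered}
\end{equation}
With G\"ottsche's formula \cite{Go} and \cite{Ma}, we also obtain
\begin{equation}\label{Fseries}
\sum_{k,m}\dim H^{2k}\big((S^{[m]})^G,\F\big)\,u^kz^m=\mathcal F.
\end{equation}

\subsection{A stratification}
Fix $x_0\in S^G$ and let $S_\circ:=S\smallsetminus\{x_0\}$. For $y\in S$, let $\mathcal H_a(y)$ be the punctual Hilbert scheme of subschemes of length $a$ supported at $y$, and write $\mathcal H_a=\mathcal H_a(x_0)$. It is irreducible \cite{Bri}.

By \cite{ES}, $\mathcal H_a$ has a filtration by closed subvarieties whose successive differences are affine spaces, one for each partition of $a$. These cells are stable under the diagonal torus of a system of local coordinates. We choose coordinates which diagonalize $g$, so the cells are stable under $G$.

The length at $x_0$ stratifies $S^{[m]}$ by the spaces $\mathcal H_a\times S_\circ^{[m-a]}$. Refining this stratification by the cells, we obtain closed $G$-stable subsets
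\begin{equation}\label{filtration}
\mathcal H_m=X_0\subset X_1\subset\dots\subset X_s=S^{[m]},
\end{equation}
such that each $X_i\smallsetminus X_{i-1}$ has the form $V\times S_\circ^{[b]}$, where $1\leq b\leq m$ and $V$ is a cell of $\mathcal H_{m-b}$.

\begin{lem}\label{open}
For all $m\geq0$:
\begin{itemize}
\item[(i)] the $G$-space $S_\circ^{[m]}$ is even, and $H^k(S_\circ^{[m]})=0$ for $k<2m$;
\item[(ii)] $H_*(\mathcal H_m)$ maps isomorphically onto the span in $H_*(S^{[m]})$ of the classes $\fa_{-\mu}(\pt)\vac$ with $|\mu|=m$.
\end{itemize}
\end{lem}

\begin{proof}
We identify the homology and the cohomology of $S^{[m]}$. Let $J$ be the span of the basis elements \eqref{basis} with $\mu\neq\emptyset$. We prove by induction on $m$ that $H^{BM}_*(S_\circ^{[m]})=H_*(S^{[m]})/J$.

Let $T=S^{[m]}\smallsetminus S_\circ^{[m]}$, the union of the strata with $a\geq1$. By induction, $H_*(T)$ is free and concentrated in even degrees. It has the same rank as $J$, because the cells of $\mathcal H_a$ correspond to the partitions $\mu$ of $a$. Each basis element of $J$ is obtained by applying some $\fa_{-i}(\pt)$ to an integral class. Representing $\pt$ by $x_0$, we see that it comes from $H_*(T)$. Since $J$ is primitive, $H_*(T)$ maps isomorphically onto $J$. The long exact sequence of Borel--Moore homology completes the induction.

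The basis elements with $\mu=\emptyset$ have homological degree $2m+2l(\lambda)\geq2m$. Taking duals gives (i).

For (ii), the same representative of $\pt$ shows that the classes $\fa_{-\mu}(\pt)\vac$ come from $H_*(\mathcal H_m)$. This group is free, and these classes span a primitive sublattice of the same rank.
\end{proof}

\begin{lem}\label{strata}
For each stratum $W=V\times S_\circ^{[b]}$ of \eqref{filtration}, the map $\pi_*:H^k(W)\to H^k(W/G)$ is surjective for all even $k$.
\end{lem}

\begin{proof}
Let $v=\dim_{\mathbb C}V$. By Lemma \ref{open}, $W$ is even and $H^k(W)=0$ for $k<2v+2b$. By \eqref{dimfix}, the real dimension of $W^G$ is at most $2v+4b/p\leq2v+2b$. Equality requires $p=2$ and $V^G=V$, and in that case $W^G$ has a single component of maximal dimension. The manifold $W$ is connected, and $G$ acts on it non-trivially since $b\geq1$. So Theorem \ref{A}\,(iii), in the form proved in Section \ref{prime}, gives $r_k=0$ for $k\geq2v+2b$. We conclude by Lemma \ref{even}.
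\end{proof}

\subsection{The punctual stratum}
\begin{lem}\label{punctual}
Let $x\in H^{k}(M)$ with $k>0$ even. Then the restriction of $\pi^*x$ to $\mathcal H_m$ is divisible by $p$.
\end{lem}

\begin{proof}
By Lemma \ref{open}\,(ii), we must show that $p$ divides the value of $\pi^*x$ on $w_\mu:=\fa_{-\mu}(\pt)\vac$, for each partition $\mu$ of $m$ with $2(m-l(\mu))=k$. The largest part $a$ of $\mu$ is at least $2$.

Let $W\subset X$ be an irreducible $G$-stable subvariety on which $G$ acts non-trivially. The push-forward of $[W]$ to $M$ is $p[W/G]$, so $p$ divides $\langle\pi^*x,[W]\rangle$. In the first two cases below, we write $w_\mu$ as an integral combination of such classes. Let $x_1,x_2,x_3$ be three further fixed points of $S$ if $p=2$, and let $x_1$ be one further fixed point if $p>2$. Let $y\in S$ be a point which is not fixed.

\emph{Case 1: $a\geq3$ or $p>2$.} Apply Lemma \ref{open}\,(ii) to the other parts of $\mu$, and represent $\pt$ by $x_1$ in $\fa_{-a}(\pt)$. This shows that $w_\mu$ is an integral combination of classes $[\mathcal H_a(x_1)\times\overline V]$, where $V$ is a cell of $\mathcal H_{m-a}$. In suitable coordinates at $x_1$ we have $g(s,t)=(\zeta s,\zeta^{-1}t)$, with $\zeta$ of order $p$. The ideal $(t-s-s^2,s^a)$ is invariant only if $p=a=2$. So $G$ acts non-trivially on $\mathcal H_a(x_1)$.

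\emph{Case 2: $p=a=2$, and $\mu$ has at least two parts equal to $2$.} In the same way, $w_\mu$ is an integral combination of classes $[\mathcal H_2(y)\times\mathcal H_2(gy)\times\overline V]$, where $V$ is a cell of $\mathcal H_{m-4}$. The involution exchanges the first two factors, so it acts non-trivially.

\emph{Case 3: $p=2$ and $\mu=(2,1^{m-2})$.} Here $k=2$. Write $\pi^*x=\beta+c\,\delta$, with $\beta\in H^2(S)^G$, $c\in\Z$ and $\delta=c_1(\mathcal O^{[m]})$. Then $\langle\pi^*x,w_\mu\rangle=\pm c$, and we must show that $c$ is even.

Since $S$ is degenerate, $\beta$ lifts to $H^2_G(S)$. So it is the Chern class of an equivariant topological line bundle $L$. Let $L_{(m)}$ be the induced bundle on $S^{[m]}$, whose fibre at a subscheme with cycle $\sum m_iy_i$ is $\bigotimes L_{y_i}^{\otimes m_i}$. The equivariant bundle $L_{(m)}\otimes(\det\mathcal O^{[m]})^{\otimes c}$ has Chern class $\pi^*x$. As $H^1(X)=0$, its equivariant Chern class differs from $\iota(x)$ by an element of $H^2(G,\Z)$. Hence $g$ acts by the same sign on its fibres at all fixed points of $X$.

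Let $\varepsilon_i$ be the sign of $g$ on $L_{x_i}$, and let $\xi\in\mathcal H_{m-2}$ be a fixed point. The involution acts trivially on $L_y\otimes L_{gy}$ and by $-1$ on $\det H^0(\mathcal O_{\{y,gy\}})$. Comparing the fixed points $\xi\cup\{x_i,x_j\}$ and $\xi\cup\{y,gy\}$, we obtain
\[
\varepsilon_i\varepsilon_j=(-1)^c\qquad(1\leq i<j\leq3).
\]
The product of these three equations is $1=(-1)^{3c}$, so $c$ is even.
\end{proof}

\subsection{Proof of Theorem \ref{D} and Corollary \ref{BB}}
\begin{proof}[Proof of Theorem \ref{D}]
Let $x\in H^k(M)$ with $k>0$ even. We show by induction on $i$ that the restriction of $x$ to $X_i/G$ lies in $\pi_*H^k(X_i)$.

The space $X_0=\mathcal H_m$ is even, with trivial action on its cohomology. By Lemma \ref{punctual}, $\pi^*x|_{X_0}=pw=\pi^*\pi_*w$ for some $w\in H^k(X_0)$. By Lemma \ref{even}, $\pi^*$ is injective on $H^k(X_0/G)$. So $x|_{X_0/G}=\pi_*w$.

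Suppose that $x|_{X_{i-1}/G}=\pi_*w$, and let $W=X_i\smallsetminus X_{i-1}$. As $H^{k+1}(W)=0$, the class $w$ extends to a class $\widetilde w\in H^k(X_i)$. Then $x|_{X_i/G}-\pi_*\widetilde w$ comes from $H^k(W/G)$, which equals $\pi_*H^k(W)$ by Lemma \ref{strata}. This completes the induction.

Hence $\pi_*$ is surjective in positive even degrees, and $r_{2k}=\alpha_{2k}=0$ for $k\geq1$. Together with $K^{2k}=0$, this proves (i).

Since $X$ has no odd cohomology, $H^{2k+1}(M)=K^{2k+1}$. In particular the torsion-free group $H^1(M)$ vanishes. For $k\geq1$, Theorem \ref{A}\,(ii) gives
\[
\kappa_{2k+1}=\sum_{j<k}\dim H^{2j}(F,\F)-\sum_{j\leq k}\ell_+^{2j}.
\]
With \eqref{Lseries} and \eqref{Fseries}, this is (ii). Statement (iii) follows from the projection formula and from $K^*\cdot K^*\subset K^{2*}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BB}]
Let $q_X$ be the Beauville--Bogomolov form of $X$. That of $M$ is the positive multiple $q_M$ of $q_X\circ\pi^*$ which is integral and indivisible. We have an orthogonal decomposition $H^2(X)=H^2(S)\oplus\Z\delta$, with $\delta$ invariant and $q_X(\delta)=-2(m-1)$. By Theorem \ref{D} for $m$ and for $1$,
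\[
\pi^*H^2(M)=\sigma H^2(S)\oplus\Z\,p\delta,\qquad\sigma H^2(S)\simeq H^2(S/G).
\]
The second isomorphism divides the intersection form by $p$. The lattice $H^2(S/G)$ is $\Lambda_p$ by \cite[Corollary 5.3]{M22}, and it is indivisible. Hence $q_M=\frac1p\,q_X\circ\pi^*$, which gives the stated lattice. Finally,
\[
\int_Mx^{2m}=\frac1p\int_X(\pi^*x)^{2m}=\frac1p\cdot\frac{(2m)!}{m!\,2^m}\,\big(p\,q_M(x)\big)^m.\qedhere
\]
\end{proof}

For instance, the dimensions of $H^3(M),H^5(M),\dots,H^{4m-1}(M)$ are $(21,7,1)$ for $(p,m)=(2,2)$ and $(64,197,51,8,1)$ for $(p,m)=(2,3)$. For $(p,m)=(5,2)$ they are $(10,4,1)$, which refines \cite[Remark 5.13]{M22}.

\section{Examples}\label{examples}

In this section $|G|=p$, and a diagonal action on a projective space is described by its weights in $\Z/p\Z$.

\begin{ex}[Failure of \eqref{conj}]\label{P3}
Let $p\geq5$, and let $G$ act on $\Pj^3$ with weights $(0,1,2,3)$. All the hypotheses of \cite[Theorem 1.1]{M22} hold. Theorem \ref{B} gives $H^3(M)=(\Z/p\Z)^2$ and $H^5(M)=\Z/p\Z$, whereas \eqref{conj} predicts $\kappa_3=1$ and $\kappa_5=2$.
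\end{ex}

\begin{ex}[The term $r_k$ is needed]
Let $p\geq5$ and $X=\Pj^1\times\Pj^3$. Consider the two actions with weights
\[
\big((0,0),(0,1,2,3)\big)\qquad\text{and}\qquad\big((0,1),(0,0,1,1)\big).
\]
Both are degenerate, act trivially on cohomology, and fix four disjoint copies of $\Pj^1$. The map $\rho_2$ of Lemma \ref{compare} records the weights of an equivariant line bundle along $F$. So $\pi^*H^2(M)$ consists of the classes of line bundles whose weight is the same on all components of $F$. This gives $\alpha_2=r_2=1$ for the first action and $\alpha_2=r_2=0$ for the second. By Theorem \ref{A}, $\kappa_3=2$ and $\kappa_3=1$ respectively. The first action also shows that the condition on the components of $F$ in Theorem \ref{A}\,(iii) cannot be dropped.
\end{ex}

\begin{ex}[The terms $b^q_\pm$ are needed]
Let $p\geq7$, and consider the two actions on $\Pj^3\times\Pj^7$ with weights
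\[
\big((0,0,1,2),(0,0,1,1,2,2,3,3)\big)\qquad\text{and}\qquad\big((0,0,1,1),(0,0,1,1,2,3,4,5)\big).
\]
The invariant forms of bidegree $(p,p)$ have no base point. For each action, let $X$ be the intersection of two general hypersurfaces defined by such forms. We obtain two diffeomorphic projective manifolds of dimension $8$. By the Lefschetz theorem, their cohomology is torsion-free and concentrated in even degrees, with trivial action outside degree $8$.

Each has $\eta=8p^2$ fixed points, lying on four fixed copies of $\Pj^1\times\Pj^1$. On these copies, the weights of the two hyperplane bundles form, up to sign, the set $\Omega=\{0\}\times\{0,1,2,3\}$ for the first action and $\Omega=\{0,1\}^2$ for the second. For $q\leq7$ we have $P_q^1=0$. The equivariant hyperplane classes identify $P_q^0$ with the polynomials over $\F$ of degree at most $q/2$ in two variables, and $N_q^0$ with those which vanish on $\Omega$.

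In both cases $\dim N_7^0=10-4=6$ and $N^1_7=0$. By Lemma \ref{duality}, $\dim N_8^1=6$ and $N_8^0=0$. By Lemma \ref{count}, $E^{1,8}/Z^{1,8}$ and $B^{1,8}$ have dimension $6$. Moreover $Z^{1,8}=B^{1,8}$, since $\hH^9_G(X)=0$. So $\ell_-^8=12$ in both cases. The Lefschetz fixed point formula then determines $\ell_+^8$, and the rank determines the number of regular summands of $H^8$. Thus the two actions have the same number of fixed points and the same Boissi\`ere--Nieper-Wisskirchen--Sarti invariants.

However, $b_+^2=\dim N_2^0$ equals $1$ for the first action and $0$ for the second. By Theorem \ref{A}, $\kappa_3=\eta-2$ and $\kappa_3=\eta-3$ respectively.
\end{ex}

\end{document}
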